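\documentclass{article}
\usepackage{amssymb,amsmath}

\newcounter{punct}[section]
\renewcommand{\thepunct}{\thesection.\arabic{punct}}
\newcommand{\punct}[1]{\par\medskip\refstepcounter{punct}{\bf \thepunct. #1}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\sm{\smallskip}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\ov{\overline}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\F{\mathbb F}
\def\OO{\mathbb O}
\def\G{\mathbb G}
\def\M{\mathbb M}
\def\cX{\mathcal X}
\def\cE{\mathcal E}
\def\cC{\mathcal C}
\def\cK{\mathcal K}
\def\fra{\mathfrak a}
\def\frb{\mathfrak b}
\def\frL{\mathfrak L}
\def\GL{\operatorname{GL}}
\def\U{\operatorname{U}}
\def\Aut{\operatorname{Aut}}
\def\Ind{\operatorname{Ind}}
\def\Tor{\operatorname{Tor}}
\def\Mat{\operatorname{Mat}}
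\def\Sq{\operatorname{Sq}}
\def\red{\operatorname{red}}
\def\fin{\mathrm{fin}}
\def\op{\mathrm{op}}
\def\epsilon{\varepsilon}
\def\phi{\varphi}
\def\kappa{\varkappa}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\begin{center}
{\bf\Large Description of unitary representations

\medskip

of infinite classical groups over arbitrary rings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small We describe the unitary representations of the group $\GL(\infty,R)$ of row- and column-finite matrices over any ring $R$, and of its split symplectic, orthogonal and unitary analogs. If $R$ is Noetherian, they are direct sums of representations induced from explicit open subgroups. For $\GL$ the parameters are finitely generated modules $M$, $N$, a tensor $t\in M\otimes N$, and a representation of an extension of $\Aut(M,N,t)$ by $\Tor_1(M,N)$. Neretin obtained the classification for $\GL$ over the $p$-adic integers with $p\ne2$; ours includes $p=2$, all profinite rings, $\Z$, and all fields. We also answer his question on the reduced category of double cosets, and find all countable rings for which $\GL(\infty,R)$ has type I.}

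\section{Introduction}

\punct{Notations and definitions.}
a) {\sc Rings.} Rings are associative and have a unit. `Noetherian' means left and right Noetherian. We write $\OO_p$ for the $p$-adic integers, where $p$ is any prime. Unitary representations are strongly continuous, and Hilbert spaces need not be separable.

\sm

b) {\sc The group $\GL(\infty,R)$.} Let $\M$ be the ring of infinite matrices over $R$ with finitely many nonzero entries in every row and every column. Its group of units is $\GL(\infty,R)$. The subgroups $\G(n)$ of matrices $\left(\begin{smallmatrix}1_n&0\\0&*\end{smallmatrix}\right)$ are taken as a base of neighborhoods of the unit. Let $V$ be the right module of finitely supported columns, with basis $e_i$, and $W$ the left module of finitely supported rows. We call a submodule of $V$ or $W$ {\it open} if it contains all but finitely many basis vectors. Matrix units are denoted by $E_{ij}$.

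\sm

c) {\sc Classical groups.} A {\it form ring} (see \cite{Bak}, \cite{HO}) is a ring $R$ with an involution $r\mapsto\bar r$, a central element $\epsilon$ with $\epsilon\bar\epsilon=1$, and an additive subgroup $\Lambda$ such that
$$
\{r-\epsilon\bar r\}\subset\Lambda\subset\{r:\ r=-\epsilon\bar r\},\qquad r\Lambda\bar r\subset\Lambda\quad\text{for all $r\in R$}.
$$
In this setting we number coordinates by $\pm1,\pm2,\dots$, and $x^*$ is the conjugate transpose of $x$. Put
$$
F=\sum_{i>0}E_{i,-i},\qquad J=F+\epsilon F^*,\qquad
\Lambda_\infty=\{x\in\M:\ x=-\epsilon x^*,\ x_{ii}\in\Lambda\},
$$
$$
\U(\infty,R,\Lambda)=\{g\in\GL(\infty,R):\ gFg^*-F\in\Lambda_\infty\}.
$$
This group has the induced topology, and $\G(n)$ now means its subgroup fixing $e_{\pm1},\dots,e_{\pm n}$. If $R$ is commutative and the involution is trivial, then $\epsilon=-1$, $\Lambda=R$ gives the symplectic group, and $\epsilon=1$, $\Lambda=0$ gives the orthogonal group of the form $\sum_{i>0} x_ix_{-i}$.

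Below $\G=\G(R)$ is any of the groups $\GL(\infty,R)$, $\U(\infty,R,\Lambda)$.

\sm

d) {\sc Projective limits.} Given a downward directed family of ideals $I\subset R$, set $\ov\G=\varprojlim\G(R/I)$. For a form ring the ideals must be stable under the involution, and $R/I$ is equipped with the image of $\Lambda$. The ideals $p^k\OO_p$ give the group of infinite $p$-adic integer matrices studied in \cite{Ner-p}, \cite{Ner}. We denote it by $\ov{\GL}(\infty,\OO_p)$.

\punct{Preliminary remarks.}
For a finite field the unitary dual of $\GL(\infty,\F_q)$ was found by Olshanski \cite{Olsh}, see also Dudko \cite{Dud} and Tsankov \cite{Tsa}. Tsankov showed that irreducible representations of any oligomorphic group are induced from open subgroups. Turning this into a list requires a knowledge of the open subgroups. The closest result to ours is the following theorem of Neretin \cite{Ner}, Theorem 1.5; the notation is explained in the next subsection.

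\begin{theorem}\label{th:N}
Let $\G=\GL(\infty,\Z/p^k\Z)$ with $p\ne2$. Then every irreducible unitary representation of $\G$ is induced from a representation of a subgroup $\wh\G[X]$ that factors through the finite group $\wh\G[X]/\G^\bullet[X]$. The inducing data are unique up to conjugation.
\end{theorem}

This also gives the unitary dual of $\ov{\GL}(\infty,\OO_p)$ for $p\ne2$. The proof uses Tsankov's theorem, the finiteness of semigroups of double cosets, canonical forms of matrices over $\Z/p^k\Z$, and a division by $2$ which, according to \cite{Ner}, appears essential in one lemma. Our proof uses none of these.

\punct{The parameters.}\label{ss:par}
a) {\sc The case of $\GL$.} Let $\cX$ be the set of pairs $X=(A,B)$ of open submodules $A\subset V$, $B\subset W$. It is ordered by inclusion, and $\G$ acts on it by $gX=(gA,Bg^{-1})$. Let $\wh\G[X]$ be the stabilizer of $X$.

Write $X\in\cX_n$ if $A$ and $B$ contain all basis vectors with numbers $>n$. Then $X$ is determined by the projections $A_n$, $B_n$ of $A$, $B$ to the first $n$ coordinates. Denote by $A_nB_n$ the additive span of the matrices $ab$ with $a\in A_n$, $b\in B_n$. Let $\G^\bullet[X]$ consist of all
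\begin{equation}\label{eq:block}
g=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}\in\G
\end{equation}
such that $\alpha\in1_n+A_nB_n$, the columns of $\beta$ lie in $A_n$, and the rows of $\gamma$ lie in $B_n$. For $R=\Z/p^k\Z$ these are the subgroups of \cite{Ner}, where they are labeled by the annihilators of $A$ and $B$. We attach to $X$ the triple
$$
M=V/A,\qquad N=W/B,\qquad t=\sum\nolimits_i[e_i]\otimes[e_i^t]\in M\otimes_RN
$$
(brackets denote residue classes) and the ring
$$
\cE[X]=\{\alpha\in\Mat_n(R):\ \alpha A_n\subset A_n,\ B_n\alpha\subset B_n\}\big/A_nB_n .
$$

b) {\sc The case of $\U$.} Now $\cX$ is the set of open submodules $X=A\subset V$, and $\wh\G[A]$ is the stabilizer of $A$. We write $A\in\cX_n$ if $e_i\in A$ for $|i|>n$, and $A_n$ is the projection of $A$ to the coordinates $|i|\le n$. Put
$$
x^\dagger=Jx^*J^{-1},\qquad \phi=FJ^{-1}=\sum_{i>0}E_{ii},\qquad \frL=\Lambda_\infty J^{-1},
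$$
$$
c(g)=(g-1)+(g-1)\phi(g-1)^\dagger .
$$
Let $\fra\subset\M$ be the right ideal of matrices whose columns lie in $A$. Let $\frL[A]$ be the additive group generated by all $xy^\dagger-yx^\dagger$ and $x\lambda x^\dagger$, where $x,y\in\fra$, $\lambda\in\frL$. Set
$$
\G^\bullet[A]=\{g\in\G:\ g-1\in\fra,\ c(g)\in\frL[A]\},\qquad
K[A]=(\fra\cap\frL)/\frL[A].
$$
For a right module $M$ let $\ov M$ be the left module with $r\bar v=\ov{v\bar r}$. Let $\Sq(M)$ be the quotient of $M\otimes_R\ov M$ by the elements $u\otimes\bar v-v\epsilon\otimes\bar u$ and $v\lambda\otimes\bar v$, $\lambda\in\Lambda$. This is $\wedge^2M$ in the symplectic case and $S^2M$ in the orthogonal case. We attach to $A$ the pair
$$
M=V/A,\qquad t=\sum\nolimits_{i>0}[e_i]\otimes\ov{[e_{-i}]}\in\Sq(M).
$$

\begin{proposition}\label{pr:par}
Let $R$ be arbitrary.

{\rm a)} $\G^\bullet[X]$ is an open normal subgroup of $\wh\G[X]$. Denote the discrete quotient group by $\Gamma[X]$.

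{\rm b)} Orbits of $\G$ on $\cX$ correspond bijectively to isomorphism classes of triples $(M,N,t)$, respectively of pairs $(M,t)$. Here the modules are arbitrary finitely generated ones, and the tensor $t$ is arbitrary.

{\rm c)} In the two cases we have exact sequences
$$
0\to\Tor_1^R(M,N)\to\Gamma[X]\to\Aut(M,N,t)\to1,
$$
$$
0\to K[A]\to\Gamma[A]\to\Aut(M,t)\to1.
$$

{\rm d)} In the case of $\GL$, the group $\Gamma[X]$ is the group of units of $\cE[X]$.
\end{proposition}

\punct{The statement.}
For a unitary representation $\tau$ of $\Gamma[X]$ put
$$
\rho_{X,\tau}=\Ind_{\wh\G[X]}^{\G}(\tau).
$$
It acts in the Hilbert sum of copies of the space of $\tau$ indexed by the orbit of $X$.

\begin{theorem}\label{th:main}
{\rm a)} If $R$ is Noetherian, then every unitary representation of $\G$ is a direct sum of representations $\rho_{X,\tau}$.

{\rm b)} For any $R$, representations $\rho_{X,\tau}$ and $\rho_{X',\tau'}$ are disjoint if $X$, $X'$ lie in different orbits. The intertwining operators $\rho_{X,\tau}\to\rho_{X,\tau'}$ are exactly those induced by intertwining operators $\tau\to\tau'$.

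Thus for Noetherian $R$ the unitary dual of $\G$ is the disjoint union, over the orbits in $\cX$, of the unitary duals of the groups $\Gamma[X]$.
\end{theorem}

\begin{corollary}\label{cor:pro}
{\rm a)} Let all rings $R/I$ be Noetherian, for instance finite. Then every unitary representation of $\ov\G$ is a direct sum of representations $\rho_{X,\tau}$ of the groups $\G(R/I)$.

{\rm b)} For every prime $p$, irreducible unitary representations of $\ov{\GL}(\infty,\OO_p)$ are enumerated without repetitions by the following data: an isomorphism class of triples $(M,N,t)$, where $M$, $N$ are finite Abelian $p$-groups and $t\in M\otimes N$, and an irreducible representation of the corresponding finite group $\Gamma[X]$, formed over $R=\OO_p$.
\end{corollary}

Theorem \ref{th:main}.a fails for general rings (see Subsection \ref{ss:ex}), and orbits must be replaced by measures. Equip $\cX$ with the $\sigma$-algebra generated by the conditions $v\in A$ (and, for $\GL$, $w\in B$). Say that $X\in\cX_n$ has {\it finite type} if $A_n$ (and $B_n$) are finitely generated.

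\begin{theorem}\label{th:gen}
Let $R$ be arbitrary.

{\rm a)} For every unitary representation $\rho$ of $\G$ there is a unique projector-valued measure $\mu$ on $\cX$ such that

{\rm (i)} $\rho(g)\mu(Y)\rho(g)^{-1}=\mu(gY)$ for all $g$ and all measurable $Y$;

{\rm (ii)} for each $X$ of finite type, $\G^\bullet[X]$ acts trivially on the image of the projector $\mu\{X':X'\supset X\}$.

Operators intertwining two representations also intertwine their measures.

\sm

{\rm b)} Let $R$ be countable. Take a quasiinvariant probability measure $\nu$ on $\cX$ and a measurable field of separable Hilbert spaces $H_X$. Take unitary operators $U(g,X):H_X\to H_{gX}$, defined and measurable on an invariant set of full measure, such that
$$
U(gh,X)=U(g,hX)\,U(h,X),\qquad U(g,X)=1\quad\text{for $g\in\G^\bullet[X]$}.
$$
Then the formula
\begin{equation}\label{eq:model}
(\rho(g)f)(gX)=\Bigl(\frac{d\nu(X)}{d\nu(gX)}\Bigr)^{1/2}U(g,X)f(X)
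\end{equation}
defines a unitary representation of $\G$ in $\int^\oplus H_X\,d\nu(X)$, and every unitary representation in a separable space has this form. If two representations are written with the same $\nu$ {\rm(}zero fibers are allowed{\rm)}, their intertwining operators are the bounded measurable fields of operators intertwining the two cocycles.
\end{theorem}

\begin{theorem}\label{th:I}
For a countable ring $R$, the group $\GL(\infty,R)$ has type {\rm I} if and only if $R$ has a two-sided ideal $I$ of finite index with $I^2=0$.
\end{theorem}

Finally, Question 3.1 of \cite{Ner} asks for a description of the reduced category of double cosets $\red(\cK)$. Theorem \ref{th:red} gives it for any ring.

\sm

{\sc Remark.} Our theorems reduce the problem to the discrete groups $\Gamma[X]$ (in general, to cocycles), and we do not describe representations of these groups. All groups $\GL(n,R)$ occur among them. Forms that are not hyperbolic are not considered. \hfill$\boxtimes$

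\punct{Remarks. Sources of the arguments.}
a) Over $\Z/p^k\Z$ with $p\ne2$, the subgroups $\G^\bullet$, their generators, and the rule for multiplying the corresponding projectors are due to Neretin \cite{Ner}. Our Propositions \ref{pr:gen} and \ref{pr:P} extend these facts.

b) Studying representations through weak limits of group elements is Olshanski's semigroup method \cite{Olsh}. Commuting projectors to spaces of fixed vectors play the main role in \cite{BIT} and in the theory of dissociated groups \cite{BJJ}. Dissociated groups have type I, while most of our groups do not. The passage from a covariant measure to a cocycle is Mackey's \cite{Mac}.

c) The transvections used below are those of Eichler, Siegel and Dickson, see \cite{HO}. The factorization in Step 2 of Subsection \ref{ss:gen} is in the spirit of Wall's parametrization of isometries \cite{Wall}.

\section{Preliminaries: frames and transvections}

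In Sections 2--5 we take $\G=\U(\infty,R,\Lambda)$. The group $\GL$ is a special case, see Subsection \ref{ss:dict}.

\punct{The involution.}
Since $J^*=J^{-1}=\bar\epsilon J$, the map $\dagger$ is an involution of the ring $\M$, and $E_{ii}^\dagger=E_{-i,-i}$. For $x\in\M$, $\lambda\in\frL$ the axioms of a form ring give
$$
\phi+\phi^\dagger=1,\qquad x-x^\dagger\in\frL,\qquad \lambda^\dagger=-\lambda,\qquad x\lambda x^\dagger\in\frL .
$$
We write $x\equiv y$ if $x-y\in\frL$. We shall often use the identity
\begin{equation}\label{eq:pol}
(x+y)\phi(x+y)^\dagger=x\phi x^\dagger+y\phi y^\dagger+yx^\dagger+\bigl[(x\phi)y^\dagger-y(x\phi)^\dagger\bigr].
\end{equation}
The bracket lies in $\frL$, and it lies in $\frL[A]$ if $x,y\in\fra$. For invertible $g$ we get
$$
g\in\G\iff g\phi g^\dagger\equiv\phi\iff c(g)\in\frL .
$$
Adding $g\phi g^\dagger-\phi$ to its adjoint, we see that $g^\dagger=g^{-1}$ for $g\in\G$.

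Put $\pi_n=\sum_{|i|\le n}E_{ii}$, $V_n=\pi_nV$, and $O_n=(1-\pi_n)V$. Then $\pi_n^\dagger=\pi_n$, and an element $g\in\G$ lies in $\G(n)$ if and only if $\pi_ng=\pi_n$. A matrix is {\it finite} if it has finitely many nonzero entries; all matrices in $\pi_n\M$ are finite. Let $\G_\fin$ be the group of $g\in\G$ with finite $g-1$.

\punct{Frames.}
An {\it $n$-frame} is a matrix $w\in\pi_n\M$ with $w\phi w^\dagger\equiv\pi_n\phi$. As above, this implies $ww^\dagger=\pi_n$. We need the following form of Witt's theorem.

\begin{lemma}\label{l:frame}
Every $n$-frame equals $\pi_ng$ for some $g\in\G_\fin$. The subgroup $\G_\fin$ is dense in $\G$.
\end{lemma}

{\sc Proof.} Let $w$, $w'$ be $n$-frames with $w'w^\dagger=0$. Put $d=w-w'$ and $s=1-d^\dagger d$. Since $dd^\dagger=2\pi_n$ and $wd^\dagger=\pi_n$, we have $s^2=1$ and $ws=w'$. By (\ref{eq:pol}),
$$
d\phi d^\dagger\equiv2\pi_n\phi\equiv\pi_n(\phi+\phi^\dagger)=\pi_n .
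$$
Hence $c(s)=d^\dagger(d\phi d^\dagger-\pi_n)d\in\frL$, and $s\in\G_\fin$.

For large $m$ the frame $w_0=\sum_{i=1}^n(E_{i,m+i}+E_{-i,-m-i})$ satisfies $w_0\pi_n=0$ and $w_0w^\dagger=0$. So we can pass from $\pi_n$ to $w_0$ and then to $w$. For any $g\in\G$ the matrix $\pi_ng$ is a frame, and therefore $\G=\G(n)\G_\fin$. \hfill$\square$

\punct{Transvections.}\label{ss:tr}
Let $S$ be a finite set of integers greater than $n$. Put
$$
\eta=\sum\nolimits_{j\in S}E_{jj},\qquad \zeta=1-\eta-\eta^\dagger .
$$
Let $U_S\subset\G$ be the subgroup of matrices that are upper unitriangular with respect to the decomposition
\begin{equation}\label{eq:dec}
V=\eta^\dagger V\oplus\zeta V\oplus\eta V.
\end{equation}
We call the block $\zeta u\eta$ the {\it symbol} of $u\in U_S$. The symbol of a product is the sum of the symbols, and $\pi_n(u-1)=\pi_n\zeta u\eta$. Hence
\begin{equation}\label{eq:symb}
u^{-1}u'\in\G(n)\quad\text{if $u,u'\in U_S$ have symbols $y$, $y'$ with $\pi_ny=\pi_ny'$.}
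\end{equation}

For $y\in\zeta\M\eta$ put
$$
T(y)=1+y-y^\dagger-y^\dagger\phi y .
$$
The matrix $x=T(y)-1$ satisfies $x\eta^\dagger=0$ and $x\zeta=-y^\dagger$, so $x\phi x^\dagger=y^\dagger\phi y$. Therefore
\begin{equation}\label{eq:cT}
c(T(y))=y-y^\dagger,
\end{equation}
and $T(y)$ is an element of $U_S$ with symbol $y$. For $v\in V_n$ and $j>n$ we write
$$
T_j(v)=T(ve_j^*).
$$

Two kinds of elements of $\G(n)$ will be used. First, for a unit $d$ of the ring $\eta\M\eta$ let $h_d=\zeta+d+(d^{-1})^\dagger$. This matrix commutes with $\phi$, and $h_d^\dagger=h_d^{-1}$. So $h_d\in\G(n)$, and
\begin{equation}\label{eq:levi}
h_d^{-1}T(y)h_d=T(yd).
\end{equation}
Second, let $\omega=\zeta+J(1-\zeta)$. Then $\omega\phi\omega^\dagger=\phi-\eta+\eta^\dagger\equiv\phi$. So $\omega\in\G(n)$, and $\omega e_{-j}=e_j$ for $j\in S$.

\punct{Structure of the paper.}
Section 3 is algebraic: we find generators of $\G^\bullet[A]$ and prove Proposition \ref{pr:par} for $\U$. In Section 4 we show that in any unitary representation the transvections $T_j(v)$ converge weakly to commuting projectors $Q_v$. Their joint spectrum consists of submodules of $V$, and this gives the classification in Section 5. Section 6 deals with $\GL$.

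\section{The groups $\G^\bullet[A]$}

Throughout this section $A\in\cX_n$ and $\pi=\pi_n$. Note that $1-\pi_m\in\fra$ and $\pi_m\fra\subset\fra$ for $m\ge n$. The main statement is Proposition \ref{pr:gen}.

\punct{The homomorphism $c$.}
Put $\G^\circ[A]=\G\cap(1+\fra)$. This is the kernel of the action of $\wh\G[A]$ on $V/A$.

\begin{lemma}\label{l:c}
{\rm a)} The map $c$ induces a homomorphism $\G^\circ[A]\to K[A]$ with kernel $\G^\bullet[A]$.

{\rm b)} $k\,\G^\bullet[A]\,k^{-1}=\G^\bullet[kA]$ for $k\in\G$, and $\G^\bullet[A]\subset\G^\bullet[A']$ for $A\subset A'$.

{\rm c)} If $z\in\fra\cap\frL$, then $z-\pi z\pi\in\frL[A]$.

{\rm d)} $\G^\bullet[A]$ contains $\G(n)$ and all $T_j(v)$ with $v\in A_n$, $j>n$.
\end{lemma}

{\sc Proof.} a) Let $g=1+x$ and $h=1+y$ be in $\G^\circ[A]$. Clearly $c(g),c(h)\in\fra\cap\frL$. We have $gh-1=x+gy$ with $x,gy\in\fra$. By (\ref{eq:pol}), modulo $\frL[A]$ the matrix $c(gh)$ equals
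$$
x+gy+x\phi x^\dagger+gy\phi y^\dagger g^\dagger+gyx^\dagger=c(g)+g\,c(h)\,g^\dagger .
$$
For $z=c(h)$ we have $gzg^\dagger-z=(zx^\dagger-xz^\dagger)+xzx^\dagger\in\frL[A]$.

b) We have $\frL[kA]=k\frL[A]k^\dagger$ and
$$
c(kgk^{-1})-k\,c(g)\,k^\dagger=(kx)(k^\dagger\phi k-\phi)(kx)^\dagger\in\frL[kA].
$$
Monotonicity is clear from the definition.

c) With $q=1-\pi\in\fra$ we have $z-\pi z\pi=(\pi z)q^\dagger-q(\pi z)^\dagger+qzq^\dagger$.

d) All these elements lie in $\G^\circ[A]$. For $g\in\G(n)$ we have $\pi c(g)=0$, and c) applies. For $y=ve_j^*$ we have $y-y^\dagger=yq^\dagger-qy^\dagger\in\frL[A]$, and (\ref{eq:cT}) applies. \hfill$\square$

\sm

In particular, Proposition \ref{pr:par}.a is proved.

\punct{Generators of $\G^\bullet[A]$.}\label{ss:gen}

\begin{proposition}\label{pr:gen}
The group $\G^\bullet[A]$ is generated by $\G(n)$ and the transvections $T_j(v)$ with $v\in A_n$, $j>n$.
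\end{proposition}

{\sc Proof.} Let $E\subset\G^\bullet[A]$ be the group generated by these elements.

\sm

{\sc Step 1.} {\it If $\min S>n$ and the symbol $y$ of $u\in U_S$ lies in $\fra$, then $u\in E$.} Indeed, by (\ref{eq:symb}) the matrix $u$ differs from $\prod_{j\in S}T_j(\pi ye_j)$ by an element of $\G(n)$.

\sm

{\sc Step 2.} Let $g=1+x\in\G^\bullet[A]$; we must show that $g\in E$. By Lemma \ref{l:frame} we may assume that $x=\pi_mx\pi_m$ for some $m\ge n$. We claim that {\it there are a set $S$ with $\min S>m$ and matrices $a\in\pi_m\fra\eta^\dagger$, $\kappa\in\eta^\dagger\M\eta$ such that}
\begin{equation}\label{eq:wall}
x=a\kappa a^\dagger,\qquad \kappa+\kappa a^\dagger\phi a\kappa^\dagger\in\frL .
\end{equation}

The matrix $c(g)$ is a finite sum of terms $x_ix_k^\dagger-x_kx_i^\dagger$ and $x_i\lambda_ix_i^\dagger$, where $x_i\in\fra$, $\lambda_i\in\frL$. Multiplying by $\pi_m$ on both sides, we may assume that $x_i\in\pi_m\fra$, so the $x_i$ are finite. For a large set $S$ choose $a\in\pi_m\fra\eta^\dagger$ whose columns include all nonzero columns of $x$ and of the $x_i$. Then $x=az$ and $x_i=az_i$ with $z,z_i\in\eta^\dagger\M$. Hence $c(g)=a\lambda a^\dagger$ for some $\lambda\in\eta^\dagger\frL\eta$. Put
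$$
\kappa_0=\lambda-z\phi z^\dagger,\qquad d=\kappa_0a^\dagger-z,\qquad \kappa=\kappa_0-(z+d\phi)d^\dagger .
$$
We have $a\kappa_0a^\dagger=c(g)-x\phi x^\dagger=x$, so $ad=0$ and $d^\dagger a^\dagger=0$. Therefore $\kappa a^\dagger=d+z$ and $a\kappa a^\dagger=x$. By (\ref{eq:pol}),
$$
\kappa+(d+z)\phi(d+z)^\dagger\equiv\kappa+d\phi d^\dagger+z\phi z^\dagger+zd^\dagger=\lambda .
$$
This proves (\ref{eq:wall}).

\sm

{\sc Step 3.} Put $b=a+\eta^\dagger$ and
$$
\wt g=1+b\kappa b^\dagger=g+a\kappa+\kappa a^\dagger+\kappa .
$$
This matrix is upper triangular with respect to (\ref{eq:dec}), and its block diagonal part is $g$. So it is invertible. Since $b^\dagger\phi b=a^\dagger\phi a$, we get
$$
c(\wt g)=b\,(\kappa+\kappa a^\dagger\phi a\kappa^\dagger)\,b^\dagger\in\frL .
$$
Thus $\wt g\in\G$, and $\wt gg^{-1}$ is an element of $U_S$ with symbol $a\kappa\in\fra$. By Step 1 it remains to show that $\wt g\in E$.

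\sm

{\sc Step 4.} For $j\in S$ put $a_j=ae_{-j}$. Let $y=\sum_{j\in S}a_je_j^*$ and $h=T(-y)\,\omega$; by Step 1, $h\in E$. The nonzero columns of $b$ are $a_j+e_{-j}$, and
$$
\pi_mh(a_j+e_{-j})=(\pi_m-y)(a_j+e_j)=0.
$$
So $\pi_mhb=0$, and $h\wt gh^{-1}=1+hb\kappa b^\dagger h^{-1}$ lies in $\G(m)\subset E$. \hfill$\square$

\begin{corollary}\label{cor:union}
$\G^\bullet[A]$ is the union of the groups $\G^\bullet[A']$ over all $A'\subset A$ of finite type.
\end{corollary}

\punct{Orbits and the quotient $\wh\G/\G^\bullet$.}\label{ss:orb}
Here we prove parts b) and c) of Proposition \ref{pr:par} for $\U$.

\begin{lemma}\label{l:far}
For $x_1,x_2\in\pi\fra$ and any $m$ there is $y\in\pi\fra(1-\pi_m)$ with $y\phi y^\dagger=x_1x_2^\dagger$.
\end{lemma}

{\sc Proof.} The matrix $x_1x_2^\dagger J=x_1Jx_2^*$ is a finite sum $\sum_{k\ge1} u_kv_k^*$ with $u_k,v_k\in A_n$. On the other hand, $y\phi y^\dagger J=\sum_{i>0}(ye_i)(ye_{-i})^*$. Let the columns of $y$ with numbers $m+k$ and $-m-k$ be $u_k$ and $v_k$, and let the other columns be zero. \hfill$\square$

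\begin{lemma}\label{l:onto}
The homomorphism $\G^\circ[A]\to K[A]$ is surjective.
\end{lemma}

{\sc Proof.} Let $z\in\fra\cap\frL$. By Lemma \ref{l:c}.c we may assume that $z=\pi z\pi$. Choose $y\in\pi\fra(1-\pi)$ with $y\phi y^\dagger=-z\phi z^\dagger$. Then $(z+y)\phi(z+y)^\dagger=0$. For $w=\pi+z+y$ identity (\ref{eq:pol}) gives $w\phi w^\dagger\equiv\pi\phi+z\equiv\pi\phi$. So $w=\pi g$ for some $g\in\G$. We have $g\in\G^\circ[A]$ and $\pi c(g)\pi=z$, and we apply Lemma \ref{l:c}.c again. \hfill$\square$

\sm

The map $\M\to M\otimes\ov M$ given by $y\mapsto\sum[e_i]y_{ij}\otimes\ov{[e_j]}$ is surjective. By right exactness of tensor products its kernel is $\fra+\fra^*$. It sends $\Lambda_\infty$ onto the group of relations defining $\Sq(M)$, and $\fra^*\subset\fra+\Lambda_\infty$. Multiplying by $J^{-1}$, we get
\begin{equation}\label{eq:Sq}
\Sq(V/A)\simeq\M/(\fra+\frL),
\end{equation}
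and $t$ becomes the class of $\phi$. An element $g\in\G$ induces an isomorphism $V/A\to V/gA$, which respects the tensors because $g\phi g^\dagger\equiv\phi$.

\begin{lemma}\label{l:lift}
Let $A$, $A'\in\cX$. Every isomorphism $\theta:V/A\to V/A'$ sending $t$ to $t'$ is induced by some $g\in\G$ with $gA=A'$.
\end{lemma}

{\sc Proof.} We may assume that $A,A'\in\cX_n$. Call $w\in\pi\M$ a {\it lift} if $wv+A'=\theta(v+A)$ for all $v\in V$. Adding an element of $\pi\fra'$ to a lift gives a lift. There is a lift $w_0=\pi w_0\pi$, and $V_n=w_0V+A'_n$. Placing finitely many vectors of $A'_n$ into zero columns of $w_0$, we get a lift $w$ with $wV=V_n$. Choose a finite matrix $s$ with $ws=\pi$.

By (\ref{eq:Sq}), the condition on tensors means that $\pi\phi-w\phi w^\dagger\equiv d$ for some $d\in\fra'$, and we may take $d=\pi d\pi$. For the lift $w_1=w+ds^\dagger$ identity (\ref{eq:pol}) gives
$$
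w_1\phi w_1^\dagger\equiv w\phi w^\dagger+d+ds^\dagger\phi sd^\dagger\equiv\pi\phi+ds^\dagger\phi sd^\dagger .
$$
Take $m$ with $w_1=w_1\pi_m$. By Lemma \ref{l:far} there is $y\in\pi\fra'(1-\pi_m)$ with $y\phi y^\dagger=-ds^\dagger\phi sd^\dagger$. Then $w_1+y$ is both a lift and a frame. Write it as $\pi g$ with $g\in\G$. We get $gv+A'=\theta(v+A)$ for all $v$; in particular, $gA=A'$. \hfill$\square$

\sm

Every pair $(M,t)$ with finitely generated $M$ occurs. Indeed, write $t=\sum_{i=1}^n u_i\otimes\bar u_{-i}$. Adding terms with $u_{-i}=0$, we may assume that the $u_{\pm i}$ generate $M$. Take for $A$ the kernel of the map $V\to M$ sending $e_i$ to $u_i$ for $|i|\le n$ and to $0$ otherwise. Together with Lemmas \ref{l:c}, \ref{l:onto}, \ref{l:lift}, this proves Proposition \ref{pr:par} for $\U$.

\section{The projectors $Q_v$}

Let $\rho$ be a unitary representation of $\G$ in a space $H$. Denote by $P[A]$ the orthogonal projector to the $\G^\bullet[A]$-fixed vectors. Since $\G^\bullet[O_n]=\G(n)$, the operator $P_n=P[O_n]$ projects to the $\G(n)$-fixed vectors. The vector $P_n\xi$ is the shortest vector in the closed convex hull of $\rho(\G(n))\xi$. Hence $P_n\to1$ strongly.

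\punct{Limits of transvections.}

\begin{lemma}\label{l:Q}
For every $v\in V$ the weak limit $Q_v=\lim_{j\to\infty}\rho(T_j(v))$ exists. The operators $Q_v$ are commuting orthogonal projectors, and
\begin{equation}\label{eq:cov}
\rho(g)Q_v\rho(g)^{-1}=Q_{gv}\qquad\text{for $g\in\G$},
\end{equation}
\begin{equation}\label{eq:rel}
Q_0=1,\qquad Q_vQ_{v'}=Q_vQ_{v'+vr}\qquad\text{for $r\in R$}.
\end{equation}
\end{lemma}

{\sc Proof.} Let $v\in V_n$. By (\ref{eq:levi}) the elements $T_j(v)$ with $j>n$ are conjugate under $\G(n)$. So $P_n\rho(T_j(v))P_n$ does not depend on $j>n$. This holds for all large $n$. Therefore the limit exists, $\|Q_v\|\le1$, and
\begin{equation}\label{eq:PQP}
P_nQ_vP_n=P_n\rho(T_j(v))P_n\qquad\text{for $v\in V_n$, $j>n$}.
\end{equation}

Let $g\in\G_\fin$. For large $j$ the matrix $gT_j(v)g^{-1}$ lies in $U_{\{j\}}$ and has symbol $gve_j^*$. By (\ref{eq:symb}) it equals $T_j(gv)k_j$ with $k_j\in\G(j-1)$. Since $\rho(k_j)\to1$ strongly, we get (\ref{eq:cov}) for $g\in\G_\fin$, and then for all $g$ by continuity. In particular, for $v\in V_n$ the operator $Q_v$ commutes with $\rho(\G(n))$, and hence with $P_n$.

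Now let $v,v'\in V_n$, and let $j,k>n$ be distinct. By (\ref{eq:symb}),
$$
P_n\rho\bigl(T(ve_j^*+v'e_k^*)\bigr)P_n=P_n\rho(T_j(v))\rho(T_k(v'))P_n .
$$
By (\ref{eq:levi}) the left side does not depend on $j$, $k$. Letting $k\to\infty$ on the right and using (\ref{eq:PQP}), we see that it equals $Q_vQ_{v'}P_n$. By (\ref{eq:levi}) again, the left side is unchanged when $(v,v')$ is replaced by $(v',v)$ or by $(v,v'+vr)$. Letting $n\to\infty$, we get commutativity and (\ref{eq:rel}). For $v'=0$, $r=1$ this gives $Q_v^2=Q_v$, and an idempotent of norm $\le1$ is an orthogonal projector. \hfill$\square$

\sm

It follows from (\ref{eq:rel}) that
\begin{equation}\label{eq:ineq}
Q_v\le Q_{vr},\qquad Q_vQ_{v'}\le Q_{v+v'} .
\end{equation}
Being weak limits, the $Q_v$ lie in the von Neumann algebra $\rho(\G)''$ and are respected by all intertwining operators.

\punct{Fixed vectors.}

\begin{proposition}\label{pr:P}
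For all $A,A'\in\cX$,
$$
P[A]=\inf_{v\in A}Q_v,\qquad P[A]\,P[A']=P[A+A'].
$$
\end{proposition}

{\sc Proof.} If $v\in A$, then $T_j(v)\in\G^\bullet[A]$ for large $j$. Hence $P[A]\le Q_v$.

Next, $P_n$ commutes with every $Q_v$. Indeed, write $v=v'+v''$ with $v'\in V_n$, $v''\in O_n$. Then $P_n\le Q_{v''}$, and so
$$
Q_vP_n=Q_vQ_{v''}P_n=Q_{v'}Q_{v''}P_n=Q_{v'}P_n .
$$
The last operator is self-adjoint.

Let $Q_v\xi=\xi$ for all $v\in A$, and let $A\in\cX_n$. Then $\xi_n=P_n\xi$ is also fixed by these $Q_v$. By (\ref{eq:PQP}), $P_n\rho(T_j(v))\xi_n=\xi_n$ for $v\in A_n$, $j>n$. Comparing norms, we get $\rho(T_j(v))\xi_n=\xi_n$. By Proposition \ref{pr:gen} the vector $\xi_n$ is $\G^\bullet[A]$-fixed, and so is $\xi=\lim\xi_n$. This proves the first formula. The second follows from it and from (\ref{eq:ineq}). \hfill$\square$

\section{End of the proof}

This section contains the proofs of Theorems \ref{th:main}, \ref{th:gen} and of Corollary \ref{cor:pro}.a.

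\punct{The spectral measure.}

\begin{lemma}\label{l:uniq}
Let $\rho$ be a homomorphism from $\G$ to a unitary group, and let $\mu$ be a projector-valued measure on $\cX$ satisfying {\rm(i)} and {\rm(ii)}. Then $\rho$ is continuous, and $Q_v=\mu\{A:\ v\in A\}$.
\end{lemma}

{\sc Proof.} We have $\cX_n=\{A:A\supset O_n\}$. By (ii) the image of $\mu(\cX_n)$ is fixed by $\G(n)$. Since $\mu(\cX_n)\to1$, the representation is continuous.

Let $v\in V_n$, $j>n$. Split $\cX_n$ into the set $Y_1$ of submodules containing $v$ and its complement $Y_0$. Since $T_j(v)\in\G^\bullet[O_n+vR]$, this element acts trivially on the image of $\mu(Y_1)$. If $A\in Y_0$, then the vector $T_j(v)^{-1}e_j\in-v+O_n$ is not in $A$, so $T_j(v)A\notin\cX_n$. By (i) we get
$$
\mu(\cX_n)\,\rho(T_j(v))\,\mu(\cX_n)=\mu(Y_1).
$$
Now let $j\to\infty$, and then $n\to\infty$. \hfill$\square$

\sm

{\sc Proof of Theorem \ref{th:gen}.a.} The commuting projectors $Q_v$ have a regular joint spectral measure $\mu$ on the compact space $\{0,1\}^V$ of all subsets of $V$, with $\mu\{A:v\in A\}=Q_v$. By (\ref{eq:ineq}) and $Q_0=1$, the subsets that are not submodules form a union of open null sets. So $\mu$ is supported by submodules. By Proposition \ref{pr:P} and (\ref{eq:ineq}), for $A$ of finite type we have
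$$
\mu\{A':A'\supset A\}=P[A].
$$
In particular $\mu(\cX_n)=P_n\to1$, so $\mu$ is concentrated on $\cX$, and (ii) holds. Property (i) follows from (\ref{eq:cov}). Uniqueness follows from Lemma \ref{l:uniq}. Intertwining operators respect the $Q_v$, and hence $\mu$. \hfill$\square$

\punct{Proof of Theorem \ref{th:main}.}
For a unitary representation $\rho$ and $A\in\cX$ put
$$
D_A=\inf_{v\in A}Q_v\cdot\inf_{v\notin A}(1-Q_v).
$$
These projectors are pairwise orthogonal, $\rho(g)D_A\rho(g)^{-1}=D_{gA}$, and $D_A\le P[A]$. So $\Gamma[A]$ acts in $D_AH$ by a representation $\tau_A$. The subrepresentation in $\bigoplus_AD_AH$ is the direct sum of the $\rho_{A,\tau_A}$ over representatives of orbits.

a) Suppose that the orthocomplement $H'$ of this subspace is nonzero. Then $P[O_n]H'\ne0$ for some $n$. Since $R$ is Noetherian, increasing chains in $\cX$ stabilize. So there is a maximal $A$ with $P[A]H'\ne0$. For $v\notin A$ the projector $Q_vP[A]=P[A+vR]$ vanishes on $H'$. Hence $P[A]H'\subset H'\cap D_AH=0$, a contradiction.

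b) The space of $\rho_{A,\tau}$ is a sum of fibers over the points of the orbit of $A$. This defines an atomic projector-valued measure, which satisfies (i) and, by Lemma \ref{l:c}.b, also (ii). By Lemma \ref{l:uniq}, $D_{A'}$ is the projector to the fiber over $A'$ if $A'$ is in the orbit, and is zero otherwise. An intertwining operator respects the $D_{A'}$. So it acts fiberwise and is determined by a $\wh\G[A]$-intertwining operator on the fiber over $A$. \hfill$\square$

\punct{Proof of Theorem \ref{th:gen}.b.}
For countable $R$, the space $\cX$ is standard Borel and $\G_\fin$ is countable. The operators (\ref{eq:model}), together with multiplications by indicator functions, satisfy (i) and (ii). By Lemma \ref{l:uniq} we get a continuous representation. Intertwining operators commute with the multiplications by part a), so they are decomposable. This gives their description.

Conversely, let $\rho$ act in a separable space $H$. Write $H=\int^\oplus H_A\,d\nu(A)$, where $\nu$ is equivalent to $\mu$. By (i), $\nu$ is quasiinvariant and each $\rho(g)$ has the form (\ref{eq:model}), with $U(g,\cdot)$ defined almost everywhere. There are countably many submodules of finite type. So, by (ii) and Corollary \ref{cor:union}, there is a $\G_\fin$-invariant Borel set of full measure on which $U$ is a cocycle of $\G_\fin$ and $U(g,A)=1$ for all $g\in\G_\fin\cap\G^\bullet[A]$.

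Since $\G=\G_\fin\G^\bullet[A]$, this set is $\G$-invariant. For $g\in\G_\fin$, $k\in\G^\bullet[A]$ put $U(gk,A)=U(g,A)$. This is well defined, and by Lemma \ref{l:c}.b it is a cocycle of $\G$ of the required kind. The corresponding representation agrees with $\rho$ on $\G_\fin$, hence everywhere. \hfill$\square$

\punct{Proof of Corollary \ref{cor:pro}.a.}\label{ss:pro}
First, {\it the image of $\G(R)$ in $\G(R/I)$ is dense.} Indeed, let $h\in\G_\fin(R/I)$, let $n$ be large, and let $A=VI+O_n$. Then $h$ is an automorphism of $V/A=(R/I)^{2n}$ preserving $t$. By Lemma \ref{l:lift} there is $g\in\G(R)$ with $\pi_ng=\pi_nh$ modulo $I$.

The preimages of the subgroups $\G(n)\subset\G(R/I)$ form a base of neighborhoods of the unit in $\ov\G$. As in Section 4, a nonzero unitary representation of $\ov\G$ has a nonzero vector fixed by one of them. The cyclic representation generated by this vector factors through the image of $\ov\G$ in $\G(R/I)$. It is continuous in the topology induced from $\G(R/I)$, since all translates of the vector have open stabilizers. The image is dense, so the representation extends to $\G(R/I)$. It remains to apply Zorn's lemma and Theorem \ref{th:main}. \hfill$\square$

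\section{The general linear group}

\punct{Reduction to a form ring.}\label{ss:dict}
Given a ring $R$, consider $R\times R^\op$ with the involution exchanging the factors, $\epsilon=1$, and $\Lambda=\{(r,-r)\}$. Send a matrix $x$ over this ring to the pair formed by the first components of $x$ and of $x^\dagger$. This identifies its matrix ring with $\M\times\M^\op$, where $\M$ is taken over $R$. The involution $\dagger$ exchanges the factors, $\frL=\{(x,-x)\}$, and the unitary group is
$$
\{(g,g^{-1})\}\simeq\GL(\infty,R).
$$
The module of columns becomes $V\oplus W$, and $(x,y)$ acts on it by $(v,w)\mapsto(xv,wy)$. Its open submodules are the sums $A\oplus B$. From now on we number coordinates by $\N$ and use the notation of Subsection \ref{ss:par}.a; $O_n$ is the smallest element of $\cX_n$.

The right ideal of $A\oplus B$ is $\fra\times\frb$, where $\frb$ consists of matrices with rows in $B$. We have $\frL[A\oplus B]=\{(x,-x):x\in\fra\frb\}$. The group $\G^\circ$ is given by the condition $g-1\in\fra\cap\frb$, and on it the first component of $c$ equals $g-1$ modulo $\fra\frb$. Hence
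$$
\G^\bullet[A\oplus B]=\G\cap(1+\fra\frb),\qquad K[A\oplus B]=(\fra\cap\frb)/\fra\frb .
$$
The first group is $\G^\bullet[X]$ as defined by (\ref{eq:block}); in particular, that definition does not depend on $n$.

By Lemma \ref{l:c}.c, the second group can be computed with the ideals $\fra_n$, $\frb_n\subset\Mat_n(R)$ of $A_n$, $B_n$. It is the kernel of the map $\fra_n/\fra_n\frb_n\to\Mat_n(R)/\frb_n$. This map is $A_n\otimes N\to R^n\otimes N$, so its kernel is $\Tor_1^R(M,N)$.

Finally, $(x,y)\mapsto x+y$ identifies the group (\ref{eq:Sq}) with $\M/(\fra+\frb)=M\otimes N$, naturally in $M$ and $N$. It sends $\phi$ to the class of the unit matrix, which is $t$. Thus Proposition \ref{pr:par}.a--c and all results of Sections 4 and 5 hold for $\G=\GL(\infty,R)$.

\punct{The rings $\cE[X]$.}
Define a category $\cC$. Its objects are pairs $(n,X)$ with $X\in\cX_n$. Its morphisms $(n,X)\to(m,X')$ are the elements of
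$$
\{\alpha\in\Mat_{m\times n}(R):\ \alpha A_n\subset A'_m,\ B'_m\alpha\subset B_n\}\big/A'_mB_n,
$$
and they are multiplied as matrices. The endomorphism ring of $(n,X)$ is $\cE[X]$, so the next lemma contains Proposition \ref{pr:par}.d.

\begin{lemma}\label{l:C}
Taking the upper left $m\times n$ block is a bijection from the set $\{g:gX=X'\}/\G^\bullet[X]$ to the set of isomorphisms $(n,X)\to(m,X')$ in $\cC$. It respects products.
\end{lemma}

{\sc Proof.} Let $gX=X'$, and write $g$ in the form (\ref{eq:block}) with $\alpha$ of size $m\times n$. Then $\alpha$ is a morphism, the columns of $\beta$ lie in $A'_m$, and the rows of $\gamma$ lie in $B_n$. The block of a product $g_2g_1$ is $\alpha_2\alpha_1+\beta_2\gamma_1$, and the second term is zero in $\cC$. So products are respected and $\alpha$ is invertible in $\cC$. An element of $\wh\G[X]$ gives the identity morphism exactly when it lies in $\G^\bullet[X]$. This proves injectivity.

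Let $\alpha$ be an isomorphism with inverse $\alpha'$. The maps $v\mapsto\alpha v$, $w\mapsto w\alpha'$ give isomorphisms $M\to M'$, $N\to N'$. They send $t$ to the class of $\alpha\alpha'$, which is $t'$. By Lemma \ref{l:lift} they are induced by some $g\in\G$. Composing with the block of $g^{-1}$, we may assume that $\alpha$ is an automorphism of $(n,X)$ acting trivially on $M$ and $N$. Then $\alpha-1\in\fra_n\cap\frb_n$, and Lemma \ref{l:onto} provides a preimage. \hfill$\square$

\sm

{\sc Proof of Corollary \ref{cor:pro}.b.} Let $R=\OO_p$. By Subsection \ref{ss:pro}, $\G(R)$ is dense in $\ov\G$, and each irreducible representation of $\ov\G$ is a representation $\rho_{Y,\sigma}$ of some $\G(R/p^kR)$. Its restriction to $\G(R)$ is $\rho_{X,\tau}$, where $X$ is the preimage of $Y$ and $\tau$ is the pullback of $\sigma$ under $\Gamma[X]\to\Gamma[Y]$. Here $M$, $N$ are finite, and $\tau$ is irreducible by density.

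Conversely, if $M$, $N$ are finite, then $A_nB_n\supset p^k\Mat_n(R)$ for large $k$. So $\cE[X]=\cE[Y]$ for the reduction $Y$ of $X$ modulo $p^k$, and every $\rho_{X,\tau}$ extends to $\ov\G$. There are no repetitions by Theorem \ref{th:main}.b. \hfill$\square$

\punct{The reduced category.}
Following \cite{Ner}, identify two double cosets in $\G(m)\setminus\G/\G(n)$ if their operators $P_m\rho(g)P_n$ agree in all unitary representations. The classes are the morphisms $n\to m$ of the category $\red(\cK)$, and they are multiplied as the operators. That these operators are closed under multiplication for any ring is a part of the next theorem.

If $\alpha:(n,X)\to(m,X')$ is an isomorphism in $\cC$ with inverse $\alpha'$, and $Y=(C,D)\supset X$, then the same matrix is an isomorphism from $Y$ to the pair in $\cX_m$ given by $A'_m+\alpha C_n$ and $B'_m+D_n\alpha'$. Indeed, this pair is $gY$ for $g$ as in Lemma \ref{l:C}. We call this operation {\it enlarging} $\alpha$.

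\begin{theorem}\label{th:red}
For any ring, morphisms $n\to m$ of $\red(\cK)$ correspond bijectively to isomorphisms $\alpha:(n,X)\to(m,X')$ in $\cC$, where $X$, $X'$ range over pairs of finite type. A matrix $g$ corresponds to its upper left block, with
\begin{equation}\label{eq:Xg}
X=O_n+g^{-1}O_m,\qquad X'=gO_n+O_m .
\end{equation}
To multiply $\alpha_1:X_1\to X_1'$ and $\alpha_2:X_2\to X_2'$, one enlarges both so that the middle pairs become $X_1'+X_2$, and takes the matrix product $\alpha_2\alpha_1$.
\end{theorem}

{\sc Proof.} The pairs (\ref{eq:Xg}) have finite type, since the off-diagonal blocks of $g^{\pm1}$ are finite. By Proposition \ref{pr:P},
$$
P_m\rho(g)P_n=\rho(g)P[g^{-1}O_m]P[O_n]=\rho(g)P[X].
$$
This operator depends only on $X$ and the coset $g\G^\bullet[X]$, that is, on the isomorphism $\alpha$.

Suppose that $\rho(g_1)P[X_1]=\rho(g_2)P[X_2]$ for all $\rho$. Take the representation in $\ell^2(\G/\G^\bullet[X_1])$, which is $\rho_{X_1,\tau}$ with $\tau$ regular, and the delta function $\xi$ of the initial point. By Lemma \ref{l:uniq}, $P[X_2]\xi$ is $\xi$ if $X_2\subset X_1$, and is $0$ otherwise. So $X_2\subset X_1$ and $g_1\G^\bullet[X_1]=g_2\G^\bullet[X_1]$. By symmetry $X_1=X_2$.

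Next, let $\alpha:(n,X)\to(m,X')$ be an isomorphism of pairs of finite type. It comes from some $g\in\G_\fin$. Let $a_i$ and $b_i$ be finite systems of generators of $A_n$ and $B_n$. Choose large pairwise distinct numbers $j_i$, $l_i$ and put
$$
k=\Bigl(1+\sum a_ie_{j_i}^t\Bigr)\Bigl(1+\sum e_{l_i}b_i\Bigr)\in\G^\bullet[X].
$$
Then $(gk)^{-1}O_m\subset(gk)^{-1}X'=X$. The projections of $(gk)^{-1}e_{j_i}$ and $e_{l_i}^tgk$ to the first $n$ coordinates are $-a_i$ and $b_i$. So $O_n+(gk)^{-1}O_m=X$, and $gk$ corresponds to $\alpha$.

The multiplication rule is the identity
$$
\rho(g_2)P[X_2]\,\rho(g_1)P[X_1]=\rho(g_2g_1)\,P\bigl[g_1^{-1}(X_1'+X_2)\bigr],
$$
which follows from Proposition \ref{pr:P}. \hfill$\square$

\punct{A non-Noetherian example.}\label{ss:ex}
Let $C$ be the ring of locally constant $\F_2$-valued functions on $\Omega=\{0,1\}^\Z$. Let $R=C[u,u^{-1}]$ be the crossed product, in which conjugation by $u$ is the shift. For $z\in\Omega$ let $\mathfrak m_z\subset C$ be the ideal of functions vanishing at $z$, and define $X_z\in\cX_1$ by $A_1=\mathfrak m_zR$, $B_1=R$. The map $z\mapsto X_z$ is Borel and injective, and $\operatorname{diag}(u,1,1,\dots)$ acts on its image by the shift.

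Let $\nu_0$ be the image of the uniform Bernoulli measure, and let $\nu=\sum_{k\ge1}2^{-k}g_k\nu_0$, where $g_k$ runs over $\G_\fin$. This measure is quasiinvariant, ergodic, and has no atoms. By Theorem \ref{th:gen}, the representation in $L^2(\cX,\nu)$ with $U=1$ is irreducible and differs from all $\rho_{X,\tau}$.

\punct{Proof of Theorem \ref{th:I}.}
Type I means that all factor representations in separable spaces have type I. By Thoma's theorem \cite{Tho}, a countable discrete group has this property if and only if it has an Abelian normal subgroup of finite index.

\sm

{\sc Necessity.} By Theorem \ref{th:main}.b, $\rho_{X,\tau}$ and $\tau$ have isomorphic commutants. So if $\G$ has type I, then $\Gamma[O_3]=\GL(3,R)$ has an Abelian normal subgroup $\Delta$ of finite index. The set $I=\{r:1+rE_{ij}\in\Delta\}$ is an additive subgroup of finite index and does not depend on $i\ne j$. The relation $[1+rE_{12},1+sE_{23}]=1+rsE_{13}$ shows that $I$ is an ideal and $I^2=0$.

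\sm

{\sc Sufficiency.} Let $I^2=0$ and let $R/I$ be finite. For $X\in\cX_n$ define $X^\flat\in\cX_n$ by keeping only those vectors of $A_n$ and $B_n$ whose entries lie in $I$. The modules $A_n/A_n^\flat$, $B_n/B_n^\flat$ are finite, so the map $X\mapsto X^\flat$ has countable fibers.

Let $X,gX\in\cX_n$, and write $g$ as in (\ref{eq:block}). From $gA\cap VI=g(A\cap VI)$ we get
$$
(gA)_n^\flat=\alpha A_n^\flat+(\text{span of the columns of $\beta$})\cdot I .
$$
Since $I^2=0$, for fixed $X$ this module depends only on the reductions of $\alpha$ and of that span modulo $I$. So it takes finitely many values, and the same holds for $B$. Thus for each $X\in\G\cX_n$ the set $\{Y^\flat:Y\in\G X\cap\cX_n\}$ is finite and nonempty. Let $f(X)$ be its least element in a fixed Borel linear order on $\cX_n$. Orbits of $\G$ are orbits of the countable group $\G_\fin$. Hence $f$ is an invariant Borel map with countable fibers.

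Let $\rho$ be a factor representation. Its measure $\mu$ takes values in $\rho(\G)''$, so on invariant sets it takes only the values $0$ and $1$. Choose $n$ with $\mu(\cX_n)\ne0$. Then $f$ is constant almost everywhere, so $\mu$ is concentrated on a countable set, and therefore on one orbit. By Theorem \ref{th:gen}.b, $\rho=\rho_{X,\tau}$.

The classes of matrices with entries in $I$ form an ideal $\mathcal I\subset\cE[X]$ of finite index, and $\mathcal I^2=0$. Hence $1+\mathcal I$ is an Abelian normal subgroup of finite index in $\Gamma[X]$. So $\tau$ has type I, and so does $\rho$. \hfill$\square$

\end{document}
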